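\documentclass[12pt,reqno]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,bm,cite}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Ro}{\mathcal{R}_0}
\newcommand{\tRo}{\tilde{\mathcal{R}}_0}

\begin{document}

\title{A short proof of the dispersal limits of the principal eigenvalue and basic reproduction ratio for periodic patch models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Zhang and Zhao determined the limits of the principal eigenvalue and the basic reproduction ratio of a periodic patch model as the dispersal rate $d$ tends to zero or infinity, allowing the connectivity matrix to be reducible and non-symmetric. We give a short, self-contained proof of their theorem. We first factor the limit of the dispersal semigroup. Then we show, by dominated convergence, that the period map is continuous in $d$ on the closed interval $[0,+\infty]$, which settles the principal eigenvalue. Finally, we read the basic reproduction ratio from the zeros of a determinant and obtain its limits from Hurwitz's theorem. The argument makes no distinction between reducible and irreducible systems, and it needs no estimates on eigenfunctions.
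\end{abstract}

\section{Introduction}

In the SIS patch model of Allen et al. \cite{ABLN}, a small infected population spread over $n$ patches obeys the linear system
\begin{equation}\label{equ:SIS}
\frac{\dd I_i}{\dd t}=d\sum_{j=1}^n l_{ij}I_j+(\beta_i-\gamma_i)I_i,\qquad i=1,\dots,n,
\end{equation}
where $d$ is the dispersal rate, $L=(l_{ij})$ is the connectivity matrix, and $\beta_i\ge0$ and $\gamma_i>0$ are the local rates of transmission and recovery. For symmetric irreducible $L$, they found the limits of the growth rate and of the basic reproduction ratio as $d\to0^+$ and $d\to+\infty$. Gao \cite{Gao}, Gao and Dong \cite{GD} and Chen et al. \cite{CSSW} removed the symmetry assumption. The large dispersal limits are then $\sum_i q_i(\beta_i-\gamma_i)$ and $\sum_i q_i\beta_i/\sum_i q_i\gamma_i$, where $L\bm q=\bm 0$ and $\sum_i q_i=1$.

Models with several populations usually have a reducible connectivity matrix, and seasonal models have periodic coefficients. Zhang and Zhao \cite{ZZ} treated both features at once. Theorems \ref{thm:A}--\ref{thm:C} below are theirs, the main one being Theorem \ref{thm:C}. Our aim is to prove them more simply.

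We call a real square matrix cooperative when no entry off its diagonal is negative. We write $r(\cdot)$ for the spectral radius and $s(\cdot)$ for the largest real part of an eigenvalue. The standing assumption on dispersal is
\begin{itemize}
\item[(H1)] The $n\times n$ matrix $L$ is cooperative, and each of its columns sums to zero.
\end{itemize}
Then $0$ is an eigenvalue of $L$, and we denote its algebraic multiplicity by $\alpha_0$. The first result defines the limiting system.

\begin{thmx}\label{thm:A}
Under {\rm (H1)}, the following hold.
\begin{itemize}
\item[\rm (i)] There are nonnegative matrices $P$ and $Q$, of sizes $\alpha_0\times n$ and $n\times\alpha_0$, with
\begin{equation}\label{equ:PQ}
PL=0,\qquad LQ=0,\qquad PQ=I.
\end{equation}
\item[\rm (ii)] $PMQ$ is cooperative whenever the $n\times n$ matrix $M$ is.
\item[\rm (iii)] Up to similarity, $PMQ$ is the same for all pairs $(P,Q)$ as in {\rm (i)}.
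\end{itemize}
\end{thmx}

Fix such a pair and write $\tilde M:=PMQ$ for any $n\times n$ matrix, or matrix-valued function, $M$. For constant coefficients the limits are as follows.

\begin{thmx}\label{thm:B}
Let {\rm (H1)} hold, and let $F$ and $V$ be $n\times n$ matrices with $F$ nonnegative and $-V$ cooperative.
\begin{itemize}
\item[\rm (i)] $s(dL-V+F)$ tends to $s(F-V)$ as $d\to0^+$, and to $s(\tilde F-\tilde V)$ as $d\to+\infty$.
\item[\rm (ii)] Suppose also that $s(dL-V)<0$ for every $d\ge0$ and that $s(-\tilde V)<0$.\footnote{The arXiv version of \cite{ZZ} prints $s(\tilde V)<0$ here. We use the sign given by hypothesis (H3).} Then $r((V-dL)^{-1}F)$ tends to $r(V^{-1}F)$ as $d\to0^+$, and to $r(\tilde V^{-1}\tilde F)$ as $d\to+\infty$.
\end{itemize}
\end{thmx}

Now fix a period $T>0$. For a continuous $T$-periodic square matrix $B(t)$, let $\Phi_B(t,s)$ be the evolution family of $\bm v'=B(t)\bm v$, and let
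$$
W[B]:=\Phi_B(T,0)
$$
be its period map. The growth bound $\omega(\Phi_B)$ is the infimum of those $a\in\mathbb R$ for which $e^{-a(t-s)}\Phi_B(t,s)$ is bounded on $t\ge s$. We consider the patch model and its reduction,
\begin{align}
\bm v'&=dL\bm v-V(t)\bm v+F(t)\bm v,\label{equ:full}\\
\bm v'&=-\tilde V(t)\bm v+\tilde F(t)\bm v,\label{equ:reduced}
\end{align}
under two further assumptions:
\begin{itemize}
\item[(H2)] The $n\times n$ matrices $F(t)$ and $V(t)$ are continuous and $T$-periodic, with $F(t)$ nonnegative and $-V(t)$ cooperative at every time.
\item[(H3)] $\omega(\Phi_{dL-V})<0$ for every $d\ge0$, and $\omega(\Phi_{-\tilde V})<0$.
\end{itemize}
Denote the principal eigenvalues associated with \eqref{equ:full} and \eqref{equ:reduced} by $\lambda_d^*$ and $\tilde\lambda^*$, and their basic reproduction ratios by $\Ro(d)$ and $\tRo$. The definitions are recalled in sections \ref{sec:eig} and \ref{sec:R0}.

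\begin{thmx}[see Theorems \ref{thm:eig} and \ref{thm:R0}]\label{thm:C}
Under {\rm (H1)--(H3)}, the following hold.
\begin{itemize}
\item[\rm (i)] $\lambda_d^*\to\lambda_0^*$ as $d\to0^+$, and $\lambda_d^*\to\tilde\lambda^*$ as $d\to+\infty$.
\item[\rm (ii)] $\Ro(d)\to\Ro(0)$ as $d\to0^+$, and $\Ro(d)\to\tRo$ as $d\to+\infty$.
\end{itemize}
\end{thmx}

We also obtain the sharper forms in \cite[Theorems 3.2 and 4.1]{ZZ}, where $d$ may approach any point of $[0,+\infty]$ and, for $\Ro$, the coefficients may vary at the same time.

The proof in \cite{ZZ}, the only one we know in this generality, follows the principal eigenfunction as $d\to+\infty$. It bounds the eigenvalue, estimates the fast component of the eigenfunction and extracts a convergent subsequence. This identifies the limit when the reduced period map is irreducible. The reducible case then takes a perturbation argument and a family of subsystems built from two block triangular forms. For $\Ro$, the proof draws on the threshold theorems of Wang and Zhao \cite{WZ} and on arguments from \cite{ZZrd}. Later, Bena\"im et al. \cite{BLSS1,BLSS2} obtained the large dispersal limit of the growth rate from Tikhonov's theorem. They allow $L$ to depend on time, but they require diagonal local terms and a simple zero eigenvalue.

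We pass to the limit in the whole period map instead. In the variation of constants series for $W[dL+M]$, the rate $d$ occurs only in factors $e^{d\tau L}$, which have norm one and tend to $QP$. Hence
\begin{equation}\label{equ:key}
W[dL+M]\longrightarrow Q\,W[\tilde M]\,P\qquad\text{as } d\to+\infty.
\end{equation}
The limit has the same nonzero eigenvalues as $W[\tilde M]$, and Theorem \ref{thm:C}\,(i) follows. Since \eqref{equ:key} holds for complex $M$, it also gives the convergence of the entire functions $z\mapsto\det(I-W[dL-V+zF])$. Their zeros are the reciprocals of the nonzero spectral values of the next generation operator, so Hurwitz's theorem yields (ii).

The ingredients have a history. For constant $M$, the limit \eqref{equ:key} is classical: see Kurtz \cite{Kurtz} and Campbell and Rose \cite{CR}, as well as \cite{BG} for reducible migration and \cite{BFNPY} for error bounds. Termwise passage to the limit in the Dyson--Phillips series is a familiar device in such problems (see, e.g., \cite{Bob,MM}). Lemma \ref{lem:semigroup} is standard for Markov chains, and the structure of nonnegative idempotent matrices behind Lemma \ref{lem:factor} is known \cite{Flor}. Lemma \ref{lem:det} is a complex form of the Floquet characterization of $\Ro$ due to Baca\"er \cite{Bac} and Wang and Zhao \cite{WZ}. Our contribution is to combine these ideas into a direct proof. None of the results just cited is assumed: beyond elementary linear algebra, convexity and linear ODE theory, Theorem \ref{thm:C} rests only on dominated convergence, the Perron--Frobenius theorem and Hurwitz's theorem.

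Section \ref{sec:pre} proves Theorem \ref{thm:A} and a lemma on zeros of entire functions. Section \ref{sec:eig} deals with the period map and the principal eigenvalue. Section \ref{sec:R0} treats the basic reproduction ratio, deduces Theorem \ref{thm:B}, and returns to model \eqref{equ:SIS}.

\section{Preliminaries}\label{sec:pre}

We begin with the behavior of $e^{tL}$ for large $t$. Throughout, $\|\cdot\|$ is the matrix norm induced by the $\ell^1$ norm, that is, the largest absolute column sum, and $\bm e=(1,\dots,1)^\top$. A matrix, square or not, is called stochastic if it is nonnegative and each column sums to one. Such a matrix has norm one.

\begin{lemma}\label{lem:semigroup}
Under {\rm (H1)}, $e^{tL}$ is stochastic for all $t\ge0$. As $t\to+\infty$, it converges to a stochastic projection $\Pi$ onto $\ker L$, which has rank $\alpha_0$ and satisfies $L\Pi=\Pi L=0$.
\end{lemma}

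\begin{proof}
Take $c>0$ with $L+cI\ge0$. Then $e^{tL}=e^{-ct}e^{t(L+cI)}\ge0$, and $\bm e^\top L=\bm 0^\top$ gives $\bm e^\top e^{tL}=\bm e^\top$. Since $\|L+cI\|=c$, every eigenvalue $\lambda$ of $L$ satisfies $|\lambda+c|\le c$, so $\lambda=0$ or $\operatorname{Re}\lambda<0$. The Jordan blocks of the eigenvalue $0$ have size one, because $e^{tL}$ is bounded for $t\ge0$. By the Jordan form, $e^{tL}$ converges to the spectral projection of this eigenvalue, which has all the stated properties.
\end{proof}

\begin{lemma}\label{lem:factor}
Under {\rm (H1)}, there is a pair $(P,Q)$ as in Theorem \ref{thm:A}\,{\rm (i)}, and every such pair satisfies $QP=\Pi$.
\end{lemma}

\begin{proof}
Form the convex hull of the columns of $\Pi$, and let its vertices, each listed once, be the columns of $Q$. Then $\Pi=QP$ for some stochastic $P$. Each vertex is a column of $\Pi$ and $\Pi^2=\Pi$, so $Q$ is stochastic and $Q=\Pi Q=Q(PQ)$. This writes each vertex as a convex combination of the vertices, which forces $PQ=I$. The size of this identity matrix is $\operatorname{tr}(PQ)=\operatorname{tr}\Pi=\alpha_0$. Finally, $P=P\Pi$ and $Q=\Pi Q$ give $PL=0$ and $LQ=0$.

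For any pair as in Theorem \ref{thm:A}\,(i), the columns of $Q$ are $\alpha_0$ independent vectors in $\ker L$, hence a basis of it. Thus $\Pi=QX$ for some matrix $X$. Letting $t\to+\infty$ in $P=Pe^{tL}$, we get $P=P\Pi=PQX=X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Part (i) is in Lemma \ref{lem:factor}. If $M+cI\ge0$, then $PMQ+cI=P(M+cI)Q\ge0$, which gives (ii). For a second pair $(\hat P,\hat Q)$ we have $QP=\hat Q\hat P$. Hence $S:=\hat PQ$ has inverse $P\hat Q$, and $S(PMQ)S^{-1}=\hat PM\hat Q$.
\end{proof}

For an entire function $f$ with $f(0)\ne0$, set
$$
\varrho(f):=\sup\{1/|z|:\ f(z)=0\},
$$
with $\varrho(f):=0$ if $f$ has no zeros.

\begin{lemma}\label{lem:zeros}
Let $f_k$ and $f$ be entire functions that do not vanish at $0$. If $f_k\to f$ uniformly on compact sets, then $\varrho(f_k)\to\varrho(f)$.
\end{lemma}

\begin{proof}
If $a>\varrho(f)$, then $f$ has no zero in the closed disc $|z|\le1/a$, and neither has $f_k$ for large $k$. Hence $\limsup\varrho(f_k)\le\varrho(f)$. Hurwitz's theorem \cite[Section VII.2]{Conway} says that, when $f\not\equiv0$ and $f(z_0)=0$, each neighborhood of $z_0$ contains a zero of $f_k$ for all large $k$. Hence $\liminf\varrho(f_k)\ge1/|z_0|$ for every zero $z_0$ of $f$, and so $\liminf\varrho(f_k)\ge\varrho(f)$.
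\end{proof}

Taking $f(z)=\det(I-zX)$, we recover the continuity of the spectral radius $r(X)=\varrho(f)$ of a matrix $X$.

\section{The principal eigenvalue}\label{sec:eig}

This section extends the period map continuously to $d=+\infty$ and deduces Theorem \ref{thm:C}\,(i). We first recall how the principal eigenvalue is obtained from the period map.

\begin{definition}
Let $B(t)$ be continuous, $T$-periodic and cooperative. A number $\lambda\in\mathbb C$ is an eigenvalue of the periodic problem
\begin{equation}\label{equ:eig}
\bm u'=B(t)\bm u-\lambda\bm u
\end{equation}
if \eqref{equ:eig} has a nonzero $T$-periodic solution. The principal eigenvalue $\lambda^*[B]$ is a real eigenvalue which has a nonnegative eigenfunction and satisfies $\operatorname{Re}\lambda\le\lambda^*[B]$ for every eigenvalue $\lambda$.
\end{definition}

In this notation, $\lambda_d^*=\lambda^*[dL-V+F]$ and $\tilde\lambda^*=\lambda^*[\tilde F-\tilde V]$.

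\begin{lemma}\label{lem:floquet}
The principal eigenvalue of \eqref{equ:eig} exists and equals $T^{-1}\ln r(W[B])$.
\end{lemma}

\begin{proof}
The solutions of \eqref{equ:eig} are $e^{-\lambda t}\Phi_B(t,0)\bm u(0)$, so $\lambda$ is an eigenvalue exactly when $e^{\lambda T}$ is an eigenvalue of the invertible matrix $W[B]$. Choosing $c$ with $B+cI\ge0$, we see that $\Phi_B(t,0)=e^{-ct}\Phi_{B+cI}(t,0)\ge0$ for $t\ge0$. It remains to apply to $W[B]$ the Perron--Frobenius theorem: the spectral radius of any nonnegative square matrix is an eigenvalue with a nonnegative eigenvector \cite[Theorem 8.3.1]{HJ}.
\end{proof}

Let $\mathcal C$ be the space of continuous $T$-periodic complex $n\times n$ matrix-valued functions, with the norm $\|M\|_\infty=\max_t\|M(t)\|$. For $M\in\mathcal C$, define the $n\times n$ matrices
$$
W_d[M]:=W[dL+M]\quad(0\le d<+\infty),\qquad W_\infty[M]:=Q\,W[\tilde M]\,P.
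$$
The identity $\det(I-XY)=\det(I-YX)$, together with $PQ=I$, gives
\begin{equation}\label{equ:sylvester}
\det(I-\zeta W_\infty[M])=\det(I-\zeta W[\tilde M]),\qquad \zeta\in\mathbb C.
\end{equation}
Both parts of Theorem \ref{thm:C} come from the next lemma.

\begin{lemma}\label{lem:main}
Under {\rm (H1)}, the map $(d,M)\mapsto W_d[M]$ is continuous on $[0,+\infty]\times\mathcal C$. Moreover, $z\mapsto W_d[M+zN]$ is entire for all $d\in[0,+\infty]$ and $M,N\in\mathcal C$.
\end{lemma}

\begin{proof}
Put $E_d(\tau):=e^{d\tau L}$ for finite $d$, and $E_\infty(\tau):=QP$. By Lemmas \ref{lem:semigroup} and \ref{lem:factor}, for each $\tau>0$ the matrix $E_d(\tau)$ has norm one and is continuous in $d\in[0,+\infty]$. We claim that, for every $d\in[0,+\infty]$,
\begin{equation}\label{equ:series}
\begin{split}
W_d[M]=E_d(T)+\sum_{j=1}^\infty\int_{\Sigma_j}&E_d(T-t_j)M(t_j)E_d(t_j-t_{j-1})\\
&\cdots M(t_1)E_d(t_1)\,\dd t_1\cdots\dd t_j,
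\end{split}
\end{equation}
where the simplex $\Sigma_j=\{0<t_1<\dots<t_j<T\}$ has volume $T^j/j!$.

For finite $d$, the matrix $U(t)=\Phi_{dL+M}(t,0)$ satisfies
$$
U(t)=E_d(t)+\int_0^tE_d(t-s)M(s)U(s)\,\dd s.
$$
Iterating this identity gives \eqref{equ:series}, since the $j$-fold integral left as a remainder has norm at most $(T\|M\|_\infty)^j\max_{[0,T]}\|U\|/j!$. The same iteration for $\bm v'=\tilde M(t)\bm v$ gives
$$
W[\tilde M]=I+\sum_{j=1}^\infty\int_{\Sigma_j}\bigl(PM(t_j)Q\bigr)\cdots\bigl(PM(t_1)Q\bigr)\,\dd t_1\cdots\dd t_j.
$$
Multiplying by $Q$ on the left and by $P$ on the right, we obtain \eqref{equ:series} for $d=+\infty$.

At each point of $\Sigma_j$, the integrand in \eqref{equ:series} is continuous in $(d,M)$, and its norm is at most $C^j$ when $\|M\|_\infty\le C$. As $\sum_j(CT)^j/j!<\infty$, dominated convergence proves the first assertion. With $M+zN$ in place of $M$, the same bound shows that \eqref{equ:series} is a locally uniformly convergent series of polynomials in $z$. This proves the second.
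\end{proof}

\begin{theorem}\label{thm:eig}
Let {\rm (H1)} hold. For cooperative $M\in\mathcal C$, set $\lambda^*(d,M):=\lambda^*[dL+M]$ if $0\le d<+\infty$, and $\lambda^*(+\infty,M):=\lambda^*[\tilde M]$. Then $\lambda^*(d,M)$ is jointly continuous in $d\in[0,+\infty]$ and $M$.
\end{theorem}

\begin{proof}
By \eqref{equ:sylvester}, $r(W_\infty[M])=r(W[\tilde M])$. Lemma \ref{lem:floquet} therefore gives $\lambda^*(d,M)=T^{-1}\ln r(W_d[M])$ for every $d\in[0,+\infty]$. This is continuous by Lemma \ref{lem:main} and the continuity of the spectral radius of a matrix.
\end{proof}

Theorem \ref{thm:C}\,(i) is the continuity at $d=0$ and $d=+\infty$ for $M=F-V$.

\section{The basic reproduction ratio}\label{sec:R0}

We now express the basic reproduction ratio through the period map, so that Lemma \ref{lem:main} applies again. Let $A(t)$ and $F(t)$ be continuous $T$-periodic $m\times m$ matrices with $\omega(\Phi_A)<0$. Let $\mathbb X$ be the Banach space of continuous $T$-periodic functions $\mathbb R\to\mathbb C^m$ with the maximum norm. The next generation operator \cite{BGu,WZ} is the bounded operator on $\mathbb X$ given by
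$$
[\mathbb K_{A,F}\bm u](t):=\int_0^{+\infty}\Phi_A(t,t-s)F(t-s)\bm u(t-s)\,\dd s.
$$
For real coefficients this is the complexification of the usual operator, and it has the same spectral radius. For $V,F\in\mathcal C$, define
$$
\Ro(d,V,F):=
\begin{cases}
r(\mathbb K_{dL-V,\,F}),&0\le d<+\infty,\\
r(\mathbb K_{-\tilde V,\,\tilde F}),&d=+\infty,
\end{cases}
$$
on the set $\mathcal S\subset[0,+\infty]\times\mathcal C\times\mathcal C$ where the relevant growth bound, $\omega(\Phi_{dL-V})$ or $\omega(\Phi_{-\tilde V})$, is negative. The ratios in Theorem \ref{thm:C} are $\Ro(d)=\Ro(d,V,F)$ and $\tRo=\Ro(+\infty,V,F)$.

\begin{lemma}\label{lem:det}
Let $\omega(\Phi_A)<0$ and put $\Delta(z):=\det(I-W[A+zF])$. Then $\Delta(0)\ne0$, and the nonzero spectrum of $\mathbb K_{A,F}$ is $\{1/z:\ \Delta(z)=0\}$.
\end{lemma}

\begin{proof}
Write $\mathbb K=\mathbb K_{A,F}$. The function $[\mathbb K\bm u](t)=\int_{-\infty}^t\Phi_A(t,s)F(s)\bm u(s)\,\dd s$ is a $T$-periodic solution of $\bm v'=A\bm v+F\bm u$. It is the only one, because all solutions of $\bm v'=A\bm v$ decay. Fix $z\in\mathbb C$ and $\bm g\in\mathbb X$. With $\bm v=\bm u-\bm g$, the equation $(I-z\mathbb K)\bm u=\bm g$ becomes $\bm v=z\mathbb K(\bm v+\bm g)$. It therefore holds if and only if $\bm v$ is a $T$-periodic solution of
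$$
\bm v'=(A+zF)\bm v+zF\bm g.
$$
A solution of this system is $T$-periodic exactly when $\bm v(T)=\bm v(0)$, that is, when
$$
(I-W[A+zF])\,\bm v(0)=z\int_0^T\Phi_{A+zF}(T,s)F(s)\bm g(s)\,\dd s.
$$
If $\Delta(z)\ne0$, there is exactly one such $\bm v(0)$ for each $\bm g$. If $\Delta(z)=0$, there is a nonzero one for $\bm g=\bm 0$. Thus $I-z\mathbb K$ is bijective if and only if $\Delta(z)\ne0$, which gives both assertions.
\end{proof}

\begin{theorem}\label{thm:R0}
Under {\rm (H1)}, the function $\Ro(d,V,F)$ is continuous on $\mathcal S$.
\end{theorem}

\begin{proof}
For $\theta=(d,V,F)\in\mathcal S$, put
$$
\Delta_\theta(z):=\det(I-W_d[zF-V]).
$$
By Lemma \ref{lem:main}, this is entire in $z$ and jointly continuous in $(\theta,z)$. Lemma \ref{lem:det} gives $\Delta_\theta(0)\ne0$ and
\begin{equation}\label{equ:R0}
\Ro(\theta)=\varrho(\Delta_\theta),
\end{equation}
where for $d=+\infty$ we also use \eqref{equ:sylvester} with $\zeta=1$. If $\theta_k\to\theta$ in $\mathcal S$, joint continuity implies that $\Delta_{\theta_k}\to\Delta_\theta$ uniformly on compact subsets of $\mathbb C$. Hence $\Ro(\theta_k)\to\Ro(\theta)$ by Lemma \ref{lem:zeros}.
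\end{proof}

Hypothesis (H3) says that $(d,V,F)\in\mathcal S$ for all $d\in[0,+\infty]$. Continuity at the two endpoints is Theorem \ref{thm:C}\,(ii), and the proof of Theorem \ref{thm:C} is complete.

\begin{remark}
Let $V_\chi$ and $F_\chi$ satisfy {\rm (H2)} and {\rm (H3)} for each $\chi$ in a metric space, and converge uniformly in $t$ to $V_{\chi_0}$ and $F_{\chi_0}$ as $\chi\to\chi_0$. For every $\hat d\in[0,+\infty]$, Theorem \ref{thm:R0} gives
$$
\lim_{d\to\hat d,\ \chi\to\chi_0}\Ro(d,V_\chi,F_\chi)=\Ro(\hat d,V_{\chi_0},F_{\chi_0}).
$$
This is \cite[Theorem 4.1]{ZZ}. The sign conditions in {\rm (H2)} play no part in the proof, and the limit is allowed to be zero.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:B}]
For a constant matrix $B$ we have $\omega(\Phi_B)=s(B)=T^{-1}\ln r(W[B])$. Thus (i) follows from Theorem \ref{thm:eig}, and the assumptions in (ii) amount to (H3). By Theorem \ref{thm:C}\,(ii), it remains to check that $r(\mathbb K_{A,F})=r(N)$, where $N:=-A^{-1}F$, for constant cooperative $A$ with $s(A)<0$ and constant $F\ge0$. The operator $\mathbb K=\mathbb K_{A,F}$ acts on constant functions as $N$, so $r(\mathbb K)\ge r(N)$. Its kernel $e^{sA}F$ is nonnegative, so the componentwise bound $|\bm u|\le\bm e$ implies $|\mathbb K^j\bm u|\le N^j\bm e$ for all $j$. The formula $r(\mathbb K)=\lim_j\|\mathbb K^j\|^{1/j}$ now gives $r(\mathbb K)\le r(N)$.
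\end{proof}

As an illustration, take model \eqref{equ:SIS} with an irreducible $L$ satisfying (H1) and continuous $T$-periodic rates $\beta_i(t)\ge0$ and $\gamma_i(t)>0$. Here $F=\operatorname{diag}(\beta_i)$, $V=\operatorname{diag}(\gamma_i)$, $\alpha_0=1$, $P=\bm e^\top$ and $Q=\bm q$. Hypothesis (H3) holds, because $\tilde V>0$ and $\bm e^\top\bm v$ decays at rate at least $\min_{i,t}\gamma_i(t)$ along nonnegative solutions of $\bm v'=(dL-V)\bm v$. Set
$$
b:=\int_0^T\sum_{i=1}^nq_i\beta_i(t)\,\dd t,\qquad g:=\int_0^T\sum_{i=1}^nq_i\gamma_i(t)\,\dd t.
$$
At $d=+\infty$, the determinant in \eqref{equ:R0} is $1-e^{bz-g}$. Its zero nearest the origin is $g/b$ if $b>0$, and it has no zeros if $b=0$. Therefore $\lambda_d^*\to(b-g)/T$ and $\Ro(d)\to b/g$ as $d\to+\infty$. For constant rates, these are the limits recalled at the start of the paper.

\end{document}
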